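# Phase separation replaces superfluidity in narrow bands of the attractive Hofstadter-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exact ground states of the attractive Hofstadter-Hubbard model on a square lattice, with no mean-field approximation and no band projection. For an attraction between the width of an isolated part of the Hofstadter butterfly and a power of its gap, we prove that the balanced gas passes directly from one integer quantum Hall insulator to the next. At intermediate fillings it phase separates, with neither superfluid nor stripe order. At small flux $1/q$ this covers all fillings outside an arbitrarily small neighbourhood of half filling. We also treat arbitrary Zeeman fields.

*Introduction.* A uniform flux $\phi$ splits the band of a square lattice into the Hofstadter butterfly (HB) [1], whose Hamiltonian has been realised with cold atoms [2]. Many of its sub-bands are extremely narrow, so even a weak attraction is non-perturbative when one of them is partly filled.

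Most work on this problem uses Bogoliubov-de Gennes (BdG) theory. It predicts vortex lattices [3] and, in the phase diagrams of Iskin [4], stripe-ordered superfluids and supersolids. Later studies refined the transition boundaries and classified the paired states [5]. The continuum counterpart is Landau-level superconductivity [6]. Reference [4] called for a treatment beyond mean field. Exact diagonalisation has reached eight fermions at the filling of one band [7]. The work closest to ours is that of Möller, Jolicoeur and Regnault [8], who found compact droplets in small systems projected onto the lowest continuum Landau level. We know of no result that controls the full lattice model at partial filling in the thermodynamic limit.

Here we give such a result for a window of weak couplings. Near narrow bands, the exact phase diagram follows a four-state energy function. It contains a straight first-order line on which exactly two ground states coexist. BdG theory predicts pairing in the same window, so its superfluid is spurious there. The main new ingredient is an inequality on one plaquette, which converts the flux into an energy cost for any variation of the band filling.

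*Model and Formalism.* We set the hopping to $t=1$ and take $\phi=p/q$ in the Landau gauge, on an $L\times L$ torus with $L$ a multiple of $q$. With $T_{xy}=-e^{i\theta_{xy}}$ for nearest neighbours,
$$H_g=\sum_{xy\sigma}T_{xy}a^\dagger_{x\sigma}a_{y\sigma}+gV,\qquad V=\sum_xV_x,\qquad V_x=-n_{x\uparrow}n_{x\downarrow}.$$
The grand-canonical Hamiltonian is $\mathcal H=H_g-\sum_\sigma\mu_\sigma N_\sigma$, where $g>0$ and $\mu_{\uparrow,\downarrow}=\mu\pm h$.

Let $\Sigma$ be the spectrum of $T$ on the infinite lattice, which contains the torus spectrum. Fix
$$0<W\le\gamma\le\min\{1/4,\ |\sin2\pi\phi|\}.$$
A *cluster* is a closed interval $J$ of length at most $W$ that meets $\Sigma$ and lies at distance at least $\gamma$ from both $0$ and $\Sigma\setminus J$. It may contain several bands.

Choose a cluster $J_\sigma$ for each spin; the two may coincide. Let $P_\sigma$, $P_\sigma^-$ and $P_\sigma^+$ project onto the one-particle states in, below and above it. Let $I_\sigma$ be the largest interval containing $J_\sigma$ that stays at distance at least $\gamma/4$ from $\Sigma\setminus J_\sigma$.

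Throughout, $C$ and $c$ are absolute positive constants, and $A\lesssim B$ means $A\le\gamma^{-C}B$. No constant depends on $L$.

Translations and quarter turns preserve $T$ up to a gauge transformation. Hence the following quantities are independent of $x$:
$$\rho_\sigma=P_\sigma(x,x),\qquad \nu_\sigma=P^-_\sigma(x,x),\qquad \varepsilon_\sigma=(TP_\sigma)(x,x)/\rho_\sigma\in J_\sigma .$$
For the same reason, the four bonds at $x$ contribute equally to $(TP_\sigma)(x,x)$. The unit vectors $u_{x\sigma}=P_\sigma|x\sigma\rangle/\sqrt{\rho_\sigma}$ therefore obey
$$\langle u_{x\sigma}|u_{y\sigma}\rangle=s_\sigma T_{xy}\quad(|x-y|=1),\qquad s_\sigma=\varepsilon_\sigma/4,\qquad |s_\sigma|\ge\gamma/4. \tag{1}$$
The Combes-Thomas resolvent estimate gives
$$|M(x,y)|\lesssim e^{-c\gamma|x-y|}\qquad\text{for } M=P_\sigma,\ P^\pm_\sigma,\ (T-\varepsilon_\sigma)P_\sigma. \tag{2}$$
In particular $1\lesssim\rho_\sigma$, because $\rho_\sigma=\sum_y|P_\sigma(x,y)|^2\le\rho_\sigma^{3/2}\sum_y|P_\sigma(x,y)|^{1/2}$.

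*Ground-State Phases.* We label four states by $\alpha=\alpha_\uparrow\alpha_\downarrow$, where $\alpha_\sigma=0$ or $1$ according as $J_\sigma$ is empty or full. With $\xi_\sigma=\varepsilon_\sigma-g\nu_{-\sigma}-\mu_\sigma$, their densities and relative Hartree energies per site are as follows.

| $\alpha$ | $n_\uparrow$ | $n_\downarrow$ | $\mathcal E(\alpha)$ |
|---|---|---|---|
| 00 | $\nu_\uparrow$ | $\nu_\downarrow$ | $0$ |
| 10 | $\nu_\uparrow+\rho_\uparrow$ | $\nu_\downarrow$ | $\rho_\uparrow\xi_\uparrow$ |
| 01 | $\nu_\uparrow$ | $\nu_\downarrow+\rho_\downarrow$ | $\rho_\downarrow\xi_\downarrow$ |
| 11 | $\nu_\uparrow+\rho_\uparrow$ | $\nu_\downarrow+\rho_\downarrow$ | $\rho_\uparrow\xi_\uparrow+\rho_\downarrow\xi_\downarrow-g\rho_\uparrow\rho_\downarrow$ |

**Theorem.** There is an absolute constant $K$ with the following property. Put
$$\eta=g^2+W|\ln W|^7,\qquad \kappa=\gamma^{-K}\eta,$$
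and assume $\eta\le\gamma^K$. For every $L$, $H_g$ has four eigenstates $\Psi_\alpha$ with the tabulated uniform densities and exponentially decaying correlations. Their $\mathcal H$-energies per site are $\tilde{\mathcal E}(\alpha)=\text{const}+\mathcal E(\alpha)+\lambda(\alpha)$, where $|\lambda(\alpha)|\lesssim g^2$ and $\lambda$ is independent of $\mu_\sigma$. For $\mu_\sigma\in I_\sigma$:

**(i)** If $\mathcal E(\alpha)$ lies at least $\kappa$ below the other three values, then $\Psi_\alpha$ is the unique ground state of $\mathcal H$. The gap is at least $\eta$.

**(ii)** Suppose $\min\{\mathcal E(10),\mathcal E(01)\}\ge\min\{\mathcal E(00),\mathcal E(11)\}+\kappa$, and put $\Lambda=|\tilde{\mathcal E}(11)-\tilde{\mathcal E}(00)|$. If $\Lambda>0$, the lower of $\Psi_{00}$ and $\Psi_{11}$ is the unique ground state, with gap at least $\min\{\eta,\Lambda/2\}$. On the straight line $\Lambda=0$, the ground space is exactly their span.

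**(iii)** Suppose $g\rho_\uparrow\rho_\downarrow\ge2\kappa$. Let $L\to\infty$, and take any ground states of $H_g$ at fixed $N_\uparrow,N_\downarrow$ whose densities converge to a point of the segment joining those of $\Psi_{00}$ and $\Psi_{11}$. Then:

- The limiting energy per site is linear along the segment.
- Around all but $o(L^2)$ sites, the state on any ball of fixed radius is within $o(1)$ of a mixture of $\Psi_{00}$ and $\Psi_{11}$.
- The largest eigenvalue of the pair matrix $\langle a^\dagger_{x\uparrow}a^\dagger_{x\downarrow}a_{y\downarrow}a_{y\uparrow}\rangle$ is $o(L^2)$.
- $L^{-4}\langle|\sum_xe^{ik\cdot x}n_{x\sigma}|^2\rangle\to0$ for every fixed $k\ne0$ in the Brillouin zone.

The eigenvalue bound is gauge independent. It excludes uniform, striped and vortex-lattice condensates of on-site pairs alike. Each $\Psi_\alpha$ is joined to a band insulator by a gapped path, so it is an integer quantum Hall state [9], trivial when the bands are all empty or all full.

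*Thermodynamic Phase Diagrams.* For $J_\uparrow=J_\downarrow$ we drop the spin labels. Part (ii) then applies whenever
$$\rho\,(g\rho/2-|h|)\ge\kappa. \tag{3}$$
The filling jumps from $2\nu$ to $2\nu+2\rho$ at
$$\mu_c=\varepsilon-g(\nu+\rho/2)+\frac{\lambda(11)-\lambda(00)}{2\rho},$$
independently of $h$. By (i), a polarised insulator takes over at $\mu_c$ once $|h|$ exceeds $g\rho/2+2\kappa/\rho$. The endpoint of the first-order line is thus sharp to leading order.

For $J_\uparrow\ne J_\downarrow$, the theorem gives the same kind of line wherever the Zeeman field brings two different clusters into resonance. When $g\rho_\uparrow\rho_\downarrow\ge2\kappa$, the only parts of $I_\uparrow\times I_\downarrow$ left undecided are strips of width $2\kappa/\rho_\sigma$, around the lines where a single species fills its cluster.

Clusters are supplied by a result of Helffer and Sjöstrand [10]. For every $\epsilon_0>0$ there is $c_0\in(0,1)$ such that, at $\phi=1/q$ with $q$ large, $\Sigma\setminus[-\epsilon_0,\epsilon_0]$ is covered by intervals of length at most $e^{-c_0q}$, each at distance at least $c_0/q$ from the rest of $\Sigma$.

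**Corollary.** For every $\delta>0$ there are $c_1>0$ and $q_0$ such that the following holds for
$$\phi=1/q,\qquad q\ge q_0,\qquad e^{-c_1q}\le g\le q^{-K-3}.$$
At every filling with $|n-1|\ge\delta$, the balanced gas is either one of the insulators above or separates into two consecutive ones. The resulting staircase $n(\mu)$ is unchanged for $|h|\le g/(3q)$.

To derive this, note that the density of states converges weakly to the zero-field one, which has no atom. For small $\epsilon_0$ the clusters therefore account for all these fillings. Take $\gamma=c_0/q$, $W=e^{-c_0q}$ and $c_1=c_0/2$. Since $\rho\ge1/q$, the left side of (3) is at least $g/(6q^2)$, which exceeds $\kappa$ for large $q$. This also gives $\eta\le\gamma^K$. Consecutive intervals $I$ overlap by at least $\gamma/2$, so no value of $\mu$ between them is missed.

For comparison, consider the BdG energy of Ref. [4] without Hartree shifts, at $h=0$ and $\mu\in J$. Either the occupied or the empty component of $u_x$ has squared norm at least $1/2$. Normalise that component and put it in an equal superposition of empty and doubly occupied. This costs at most $W$ in kinetic energy and gains at least $g\rho^2/16$ from pairing. Hence the BdG minimum is paired throughout the window of the Corollary.

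The rest of the paper proves the Theorem. The constant $K$ is fixed last.

*Origin of Phase Separation.* Write $a(v)$ for the annihilator of an orbital $v$, and define
$$e_{x\sigma}=a^\dagger(u_{x\sigma})a(u_{x\sigma}),\qquad m_x=e_{x\uparrow}-e_{x\downarrow}.$$
The $e_{x\sigma}$ are projections. Those of equal spin on different sites do not commute in general.

The identity $-2e_{x\uparrow}e_{x\downarrow}=m_x^2-e_{x\uparrow}-e_{x\downarrow}$ shows that the projected attraction favours $m_x=0$. This rewriting is familiar from time-reversal-symmetric flat bands, where it yields exact BCS ground states [11]. Our case instead resembles, after a particle-hole transformation, the Ising ferromagnetism of opposite Chern bands [12]. The next lemma makes this quantitative.

**Lemma 1.** If $1,2,3,4$ are consecutive corners of a plaquette, every vector $\psi$ satisfies
$$\|(e_{1\uparrow}-e_{2\downarrow})\psi\|\lesssim\sum_{i=1}^4\|m_i\psi\|.$$

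*Proof.* Put $u_i=u_{i\uparrow}$, $v_i=u_{i\downarrow}$ and $E_{ij}=|u_i\rangle\langle v_j|$. For a map $X$ from the $\downarrow$ to the $\uparrow$ one-particle space, with second quantisation $\hat X$, define the seminorm
$$[\![X]\!]^2=\|\hat X\psi\|^2+\|\hat X^\dagger\psi\|^2 .$$
The anticommutation relations give $[\![E_{ij}]\!]=\|(e_{i\uparrow}-e_{j\downarrow})\psi\|$. Call $X$ *controlled* if $[\![X]\!]\lesssim\sum_i\|m_i\psi\|$. Each $E_{ii}$ is controlled.

Consider the triple product
$$\{X,Y,Z\}=XY^\dagger Z+ZY^\dagger X=[[X,Y^\dagger],Z].$$
Second quantisation preserves commutators, and $\|\hat E_{ij}\|\le1$. Expanding the double commutator therefore shows that a triple product of controlled $E_{ij}$'s is controlled. By (1), for $j=2,4$,
$$\{E_{11},E_{jj},E_{33}\}=s_\uparrow s_\downarrow\,(z_jE_{13}+\bar z_jE_{31}),\qquad z_j=T_{1j}T_{j3}.$$
The two paths enclose the plaquette, so $z_2\bar z_4=e^{\pm2\pi i\phi}$. The determinant $z_2\bar z_4-\bar z_2z_4$ has modulus $2|\sin2\pi\phi|\ge2\gamma$. Solving the two equations shows that $E_{31}$ is controlled.

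Next,
$$\{E_{11},E_{31},E_{22}\}-\langle u_3|u_1\rangle\{E_{11},E_{11},E_{22}\}=\big(\langle u_3|u_2\rangle-\langle u_3|u_1\rangle\langle u_1|u_2\rangle\big)E_{12}.$$
The coefficient has modulus at least $|s_\uparrow|(1-|\langle u_1|u_3\rangle|)\ge|s_\uparrow|\|\zeta\|^2/2$, where $\zeta=u_3-\langle u_1|u_3\rangle u_1$. Moreover,
$$s_\uparrow^2(z_2-z_4)=\langle u_1|u_2\rangle\langle u_2|\zeta\rangle-\langle u_1|u_4\rangle\langle u_4|\zeta\rangle .$$
Since $|z_2-z_4|=2|\sin\pi\phi|\ge\gamma$, this gives $\|\zeta\|\ge|s_\uparrow|\gamma/2$. Thus $E_{12}$ is controlled. ∎

Let $\Omega_\alpha$ be the Slater determinant with occupied projection $F=\bigoplus_\sigma(P^-_\sigma+\alpha_\sigma P_\sigma)$. Its local excitation number $n_y^\alpha$ is defined by
$$\langle\psi,n^\alpha_y\psi\rangle=\sum_\sigma\Big(\|a((1-F)|y\sigma\rangle)\psi\|^2+\|a^\dagger(F|y\sigma\rangle)\psi\|^2\Big).$$
Let $N_{\rm out}$ count particles above the clusters and holes below them. The total excitation number is
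$$N_\alpha=\sum_yn_y^\alpha=N_{\rm out}+\sum_{x\sigma}\rho_\sigma(e_{x\sigma}-\alpha_\sigma)^2 .$$
It has integer spectrum, and its kernel is spanned by $\Omega_\alpha$.

With $w_{xy}=(1+|x-y|)^{-5}$ and $Q_x=e_{x\uparrow}$, set
$$\mathcal N_x^\alpha=\sum_yw_{xy}n_y^\alpha,\qquad D=N_{\rm out}+\sum_xm_x^2,$$
$$d_x(\psi)=\|(\mathcal N^{00}_x)^{1/2}(1-Q_x)\psi\|^2+\|(\mathcal N^{11}_x)^{1/2}Q_x\psi\|^2+\sum_yw_{xy}\|(Q_x-Q_y)\psi\|^2 .$$
The quantity $d_x$ measures how far $\psi$ is, near $x$, from a mixture of $\Omega_{00}$ and $\Omega_{11}$. We claim that
$$\sum_xd_x(\psi)\lesssim\langle\psi,D\psi\rangle. \tag{4}$$

Let $n_y^{\rm out}$ be the local density of $N_{\rm out}$, which commutes with $Q_x$. Then
$$n_y^{00}\le2n_y^{\rm out}+2\sum_\sigma e_{y\sigma},\qquad n_y^{11}\le2n_y^{\rm out}+2\sum_\sigma(1-e_{y\sigma}).$$
Also $e(1-Q)=e(e-Q)$ and $(1-e)Q=(1-e)(Q-e)$ for any projection $e$. It therefore suffices to bound $\sum_{xy\sigma}w_{xy}\|(e_{y\sigma}-Q_x)\psi\|^2$.

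Telescope $e_{y\sigma}-Q_x$ along a shortest path, chosen covariantly under translations. Lemma 1 and the Cauchy-Schwarz inequality bound the sum by
$$\gamma^{-C}\sum_zw_{0z}(1+|z|)^2\sum_x\|m_x\psi\|^2 .$$
The sum over $z$ converges in two dimensions, which proves (4).

*Local Perturbations.* For a fermion-even operator $O$, define
$$\|O\|_{x,k}=\|O\|+\sup_{r\ge0}(1+r)^k\inf_{O'}\|O-O'\|,$$
where $O'$ runs over even operators supported within distance $r$ of $x$.

**Lemma 2.** If $O$ is even, $O\Omega_\alpha=0$ and $O^\dagger\Omega_\beta=0$, then
$$|\langle\psi',O\psi\rangle|\lesssim\|O\|_{x,7}\,\langle\psi',\mathcal N_x^\beta\psi'\rangle^{1/2}\langle\psi,\mathcal N_x^\alpha\psi\rangle^{1/2}.$$

*Proof.* A Chern band has no exponentially localised orthonormal basis, so we use the doubling device of Ref. [13]. Let $F$ be the projection of $\Omega_\alpha$. Add auxiliary fermions $f$ in the Slater state with projection $1-F$, and write $\tilde\psi$ for the product of $\psi$ with that state. The operators
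$$A_{y\sigma}=a((1-F)|y\sigma\rangle)+f(F|y\sigma\rangle),\qquad B_{y\sigma}=a(F|y\sigma\rangle)+f((1-F)|y\sigma\rangle)$$
form a complete canonical set. In $\tilde\Omega_\alpha$, every $A$ is empty and every $B$ is full.

Let $\Pi_r$ project onto this configuration for $|y-x|\le r$. Put $\Pi_{-1}=1$ and $\Theta_r=\Pi_{r-1}-\Pi_r$. The auxiliary parts of $A$ and $B^\dagger$ annihilate $\tilde\psi$, so
$$\|\Theta_r\tilde\psi\|^2\le\sum_{|y-x|=r}\langle\psi,n_y^\alpha\psi\rangle. \tag{5}$$

Any even $O$ has an even approximation $O_r$, built from the $A$ and $B$ modes in this ball, with
$$\|O-O_r\|\lesssim(1+r)^{-7}\|O\|_{x,7}. \tag{6}$$
To construct it, first truncate $O$ to radius $r/2$. By (2), the norms of the commutators of the truncation with all modes outside radius $r$ sum to $\lesssim e^{-c\gamma r}\|O\|_{x,7}$. Then average over conjugation by each outside Majorana operator. This removes the outside modes, with an error bounded by the same sum.

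The projection $\Pi_r$ has rank one on the inside modes. Hence $\|O_r\Pi_r\|=\|O_r\tilde\Omega_\alpha\|\le\|O-O_r\|$. It follows that $\|O\Theta_r\|\lesssim(1+r)^{-7}\|O\|_{x,7}$, and that $O=\sum_{r\ge0}O\Theta_r$.

Repeat the construction for $O^\dagger$ and $\Omega_\beta$ with a second auxiliary copy, obtaining projections $\Theta'_{r'}$. On the space containing both copies,
$$O=\sum_{r,r'}\Theta'_{r'}O\Theta_r .$$
The geometric mean of the two bounds gives
$$\|\Theta'_{r'}O\Theta_r\|\lesssim(1+r)^{-7/2}(1+r')^{-7/2}\|O\|_{x,7}.$$
The Cauchy-Schwarz inequality, (5) and $\sum_r(1+r)^{-2}<\infty$ finish the proof. ∎

Now let $Z_x$ be even and self-adjoint, with $\|Z_x\|_{x,7}\le z$. Lemma 2 gives two operator bounds:
$$\pm\sum_xZ_x\lesssim zN_\alpha\qquad\text{if every } Z_x\Omega_\alpha=0, \tag{7}$$
$$\pm\sum_xZ_x\lesssim zD\qquad\text{if every } Z_x\Omega_{00}=Z_x\Omega_{11}=0. \tag{8}$$
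For (8), split $\psi=(1-Q_x)\psi+Q_x\psi$ on both sides of $Z_x$. Apply Lemma 2 to the four terms, using $\Omega_{00}$ for the first piece and $\Omega_{11}$ for the second. This gives $|\langle\psi,Z_x\psi\rangle|\lesssim z\,d_x(\psi)$, and (4) does the rest.

*Band Mixing.* We use quasi-adiabatic continuation [14] and the continuity argument of gap-stability proofs [13,15]. The generator below does not depend on the chemical potentials, so a single unitary dresses all four states.

Rescale a fixed smooth even cutoff to obtain $\chi(\omega)=\int\varphi(\tau)e^{i\omega\tau}d\tau$, with $\chi=1$ for $|\omega|\le\gamma/16$ and $\chi=0$ for $|\omega|\ge\gamma/8$. Then $\int|\varphi|\le C$, and each fixed moment of $|\varphi|$ is $\lesssim1$. For $0\le s\le g$, write $O^s(\tau)=e^{i\tau H_s}Oe^{-i\tau H_s}$ and define
$$\mathcal F_s(O)=\int\varphi(\tau)O^s(\tau)\,d\tau,\qquad G_s=\int d\tau\,\varphi(\tau)\int_0^\tau V^s(\tau')\,d\tau'.$$
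Let $\partial_sU_s=iG_sU_s$ with $U_0=1$. Since $i[H_s,G_s]=\mathcal F_s(V)-V$, we have the exact identity
$$U_s^\dagger H_sU_s=H_0+\sum_x\int_0^sY_x(s')\,ds',\qquad Y_x(s)=U_s^\dagger\mathcal F_s(V_x)U_s. \tag{9}$$

We need three standard quasi-locality estimates for even operators, which follow from Lieb-Robinson bounds [16]. For each $k$ there are $k'$ and $C_k$ such that:

- $\|O^s(\tau)\|_{x,k}\le C_k(1+|\tau|)^{C_k}\|O\|_{x,k'}$.
- $\|[\sum_yO'_y,O]\|_{x,k}\le C_k\sup_y\|O'_y\|_{y,k'}\,\|O\|_{x,k'}$.
- $\|U^\dagger OU\|_{x,k}\le C_k\|O\|_{x,k'}$, if $U$ is generated during a time $s$ by a self-adjoint, possibly time-dependent $\sum_yO'_y$ with $s\sup\|O'_y\|_{y,k'}\le1$.

The first shows that $\mathcal F_s(V_x)$ and the local terms of $G_s$ have norms $\lesssim1$ for each fixed $k$. The first two give the same for $\partial_s\mathcal F_s(V_x)$, by Duhamel's formula
$$\partial_sO^s(\tau)=i\int_0^\tau[V,O^s(\tau-\tau')]^s(\tau')\,d\tau'.$$
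Only finitely many $k$ are needed and $g\le\gamma^{K/2}$, so the third estimate applies to $U_s$. Therefore
$$\|Y_x(s)\|_{x,7}+\|\partial_sY_x(s)\|_{x,7}\lesssim1. \tag{10}$$
No gap has been assumed so far.

Fix $\alpha$. Choose $\mu_\sigma^*$ at distance $\gamma/2$ below $J_\sigma$ if $\alpha_\sigma=0$, and at distance $\gamma/2$ above it otherwise. Relative to its value on $\Omega_\alpha$, the operator $H_0-\sum_\sigma\mu_\sigma^*N_\sigma$ is at least $\gamma N_\alpha/2$.

Suppose that, for $s<s_0$, the lowest level of $H_s$ in the $(N_\uparrow,N_\downarrow)$ sector of $\Omega_\alpha$ is simple, with gap above $\gamma/8$. Between this level and an excited state $n$,
$$(iG_s)_{n0}=-\frac{V_{n0}}{E_n-E_0},\qquad \mathcal F_s(V_x)_{n0}=0.$$
By first-order perturbation theory, $U_s\Omega_\alpha$ follows the lowest level. Hence $\Omega_\alpha$ is an eigenvector of every $Y_x(s)$ for $s\le s_0$.

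Subtract the eigenvalues in (9), and apply (7) and (10). Relative to its value on $\Omega_\alpha$,
$$U_s^\dagger\Big(H_s-\sum_\sigma\mu^*_\sigma N_\sigma\Big)U_s\ge(\gamma/2-\gamma^{-C}s)N_\alpha\ge\gamma N_\alpha/4 .$$
So the gap at $s_0$ is at least $\gamma/4$. By continuity in finite volume, the supposition holds on all of $[0,g]$.

Put $U=U_g$ and $\Psi_\alpha=U\Omega_\alpha$. As the unique gapped ground state of a finite-range Hamiltonian, $\Psi_\alpha$ has exponentially decaying correlations, uniformly in $L$ [17]. It is invariant under magnetic translations, so its densities are uniform. Equations (9) and (10) now read
$$U^\dagger H_gU=H_0+g\mathcal F_0(V)+\sum_xR_x,\qquad R_x=\int_0^g[Y_x(s)-Y_x(0)]\,ds,$$
with $\|R_x\|_{x,7}\lesssim g^2$. Moreover $R_x\Omega_\alpha=\lambda(\alpha)\Omega_\alpha$, where $\lambda(\alpha)$ is independent of $x$ by translation symmetry.

To evaluate $\mathcal F_0(V)$, split
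$$a_{x\sigma}=\sqrt{\rho_\sigma}\,a(u_{x\sigma})+a(P_\sigma^+|x\sigma\rangle)+a(P^-_\sigma|x\sigma\rangle).$$
Call $a(P^+_\sigma|x\sigma\rangle)$ and $a^\dagger(P^-_\sigma|x\sigma\rangle)$ *outer annihilators*, and normal order $V$ with respect to them. Since $W\le\gamma^K$, three kinds of terms result.

- Terms with no outer operator sum to $-\sum_x\prod_\sigma(\nu_\sigma+\rho_\sigma e_{x\sigma})$. Their frequencies under $H_0$ are at most $2W$ in modulus, so $\mathcal F_0$ leaves them unchanged.
- Terms whose outer operators are all creators, or all annihilators, have frequencies of modulus at least $\gamma-3W$. The filter removes them.
- Each remaining term begins with an outer creator and ends with an outer annihilator. Their sum $V''$ obeys $\pm V''\le CN_{\rm out}$. Since $N_{\rm out}$ commutes with $H_0$, also $\pm\mathcal F_0(V'')\le CN_{\rm out}$.

The dispersion inside the clusters is $\sum_xS_x$, where
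$$S_x=\tfrac12\sum_\sigma a^\dagger(P_\sigma|x\sigma\rangle)\,a\big((T-\varepsilon_\sigma)P_\sigma|x\sigma\rangle\big)+\text{h.c.}$$
By the definition of $\varepsilon_\sigma$, $S_x$ annihilates all four $\Omega_\alpha$. Combining $\|(T-\varepsilon_\sigma)P_\sigma\|\le W$ with (2) gives $\|S_x\|_{x,7}\lesssim W|\ln W|^7$.

Collecting terms, we obtain
$$U^\dagger\mathcal HU=X+\sum_x\tilde{\mathcal E}(e_{x\uparrow},e_{x\downarrow})+\sum_xZ_x,\qquad Z_x=S_x+R_x-\lambda(e_{x\uparrow},e_{x\downarrow}). \tag{11}$$
Here $\tilde{\mathcal E}$ and $\lambda$ are evaluated on the commuting pair $e_{x\uparrow},e_{x\downarrow}$. The operator $X$ is the normal-ordered outer kinetic energy, measured from $\mu_\sigma$, plus $g\mathcal F_0(V'')$. For $\mu_\sigma\in I_\sigma$,
$$X\ge\gamma N_{\rm out}/8,\qquad \|Z_x\|_{x,7}\lesssim\eta,\qquad X\Omega_\alpha=Z_x\Omega_\alpha=0\quad\text{for all }\alpha.$$

*Phase Boundaries.* Take $K$ so large that $|\lambda|\le\kappa/4$, and that both $\kappa/4$ and $\gamma/8$ exceed every bound of the form $\gamma^{-C}\eta$ used below by at least $\eta$.

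Under the hypothesis of (i), the middle term of (11) is at least $L^2\tilde{\mathcal E}(\alpha)+\kappa(N_\alpha-N_{\rm out})/4$. With (7), this gives
$$U^\dagger\mathcal HU-L^2\tilde{\mathcal E}(\alpha)\ge\eta N_\alpha,$$
which proves (i).

Under the hypothesis of (ii), suppose $\tilde{\mathcal E}(00)\le\tilde{\mathcal E}(11)$. The other case follows on replacing $e$ by $1-e$. Then
$$\tilde{\mathcal E}(e_{x\uparrow},e_{x\downarrow})\ge\tilde{\mathcal E}(00)+\tfrac{\kappa}{2}m_x^2+\Lambda e_{x\uparrow}e_{x\downarrow}.$$
With (8), this yields the central inequality
$$U^\dagger\mathcal HU-L^2\tilde{\mathcal E}(00)\ge\eta D+\Lambda\sum_xe_{x\uparrow}e_{x\downarrow}. \tag{12}$$
Since $N_{00}\le D+2\sum_xe_{x\uparrow}e_{x\downarrow}$, the right side is at least $\min\{\eta,\Lambda/2\}N_{00}$. This settles $\Lambda>0$.

If $\Lambda=0$, both $\Omega_{00}$ and $\Omega_{11}$ are ground states of $U^\dagger\mathcal HU$. Any ground state $\psi$ has $\langle D\rangle=0$, so $d_x(\psi)=0$ by (4). Hence $(1-Q_x)\psi\propto\Omega_{00}$ and $Q_x\psi\propto\Omega_{11}$. This proves (ii).

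*Systems at Fixed Density.* Choose the point of the line $\Lambda=0$ where $\mathcal E(10)=\mathcal E(01)$. It lies in $I_\uparrow\times I_\downarrow$. It also satisfies the hypothesis of (ii), because
$$\mathcal E(10)+\mathcal E(01)-\mathcal E(00)-\mathcal E(11)=g\rho_\uparrow\rho_\downarrow\ge2\kappa .$$
The thermodynamic energy density is convex in the densities, so on the segment it lies on or below the chord. By (12) it lies on or above the chord, and is therefore linear.

Let $U\psi$ be a ground state as in (iii). Its $\mathcal H$-energy exceeds the minimum by $o(L^2)$, so (12) and (4) give $\sum_xd_x(\psi)=o(L^2)$. Thus $d_x\to0$ uniformly on a set of *good* sites that omits only $o(L^2)$ sites.

Let $x$ be good, and let $O_0$ be an even observable of norm at most one in a fixed ball about $x$. Odd observables have zero expectation. Put $O=U^\dagger O_0U$, whose norm $\|O\|_{x,7}$ is bounded uniformly in $L$. By (6),
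$$\big\|\Pi_r\big(O-\langle\Omega_\alpha,O\Omega_\alpha\rangle\big)\Pi_r\big\|\le\text{const}\cdot(1+r)^{-7}.$$
By (5), the pieces $(1-Q_x)\psi$ and $Q_x\psi$ have squared norm at most $(1+r)^5d_x$ outside the projections $\Pi_r$ belonging to $00$ and $11$, respectively.

In the cross term $\langle Q_x\psi,O(1-Q_x)\psi\rangle$, replace $Q_x$ by $Q_y$. The error is at most a constant times $(d_x/w_{xy})^{1/2}$. What remains is bounded by $\|[Q_y,O]\|$, which tends to zero as $|x-y|\to\infty$.

Letting first $L\to\infty$ and then $r,|x-y|\to\infty$, we find
$$\langle U\psi,O_0U\psi\rangle=(1-\theta_x)\langle O_0\rangle_{\Psi_{00}}+\theta_x\langle O_0\rangle_{\Psi_{11}}+o(1),\qquad\theta_x=\|Q_x\psi\|^2,$$
uniformly in $O_0$ and in good $x$.

Finally, tile the torus with blocks of side $\ell$, allowing smaller blocks at the edges. The pair matrix is positive, so its norm is at most the sum of the norms of its diagonal blocks.

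A block containing a good site has norm at most $M+o(1)$, with $M$ independent of $\ell$. This holds because the pair amplitude vanishes in $\Psi_{00}$ and $\Psi_{11}$, and both states have exponentially decaying correlations. The remaining $o(L^2)$ blocks each have norm at most $\ell^2$. The largest eigenvalue is thus at most $ML^2/\ell^2+o(L^2)$ for every $\ell$, and so is $o(L^2)$.

For the density modes, Cauchy-Schwarz bounds $L^{-4}\langle|\sum_xe^{ik\cdot x}n_{x\sigma}|^2\rangle$ by the volume-weighted average of the corresponding block quantities. In a mixture of two uniform clustering states, these tend to zero as $\ell\to\infty$ when $k\ne0$. This completes the proof of (iii). ∎

*Conclusions.* We have obtained exact ground-state phase diagrams of the attractive Hofstadter-Hubbard model near narrow clusters of the HB, with band dispersion and band mixing fully included. At small flux, over an exponentially wide range of weak couplings, the balanced gas away from half filling is a quantum Hall insulator or a phase-separated mixture of two. The paired states of BdG theory are not its ground states there.

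The exponent $K$ is not optimised or computed. The theorem does not reach strong couplings such as $g=7t$ at $\phi=1/4$, studied in Ref. [4], nor the centre of the HB, nor the strips in which one species partly fills a cluster. Locating the coupling at which phase separation gives way to a paired fluid remains open.
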